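# Vibrations and dynamical heterogeneity in constrained lattice gases: exact correlations but independent relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically what harmonic vibrations reveal about relaxation in two kinetically constrained lattice gases, in dimensions $d=2$ and $3$, where a correlation between the two was found numerically. We prove that the correlation exists. At any density, the highest frequency modes single out persistent particles perfectly. At small vacancy density $q$, soft modes correlate with motion, with an amplitude that we compute and trace to particles rattling in cages. Once these are discounted, the time at which relaxation reaches a region is independent of the modes in its interior, up to errors $\exp(-cq^{-1/(d-1)})$. Filling a similarly small fraction of the sites abolishes structural relaxation for ever, yet preserves the spectrum, the mode maps and their correlation with propensity. Samples selected for being slow also have the equilibrium spectrum. A correlation between soft modes and propensity therefore does not even imply that a system relaxes.

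---

A supercooled liquid has fast and slow regions, and the glass it forms has soft and stiff regions. The first pattern belongs to structural relaxation, the slowest process in the material. The second can be read off from the harmonic vibrations, which are the fastest. If the second determined the first, much of the problem of glassy dynamics would reduce to diagonalizing a matrix.

Simulations of hard and soft particles show that low frequency modes sit where rearrangements later occur, and this has been read as a causal link [1,2]. Ashton and Garrahan [3] questioned that reading. They attached springs to two constrained lattice gases, in which vibrations cannot drive the hopping, and found the same correlation. Later work showed that the strength of structure–dynamics correlations depends on the liquid [4] and, most recently, that liquids with very similar dynamics can have very different non-phononic spectra [5]. On the other hand, Lennard-Jones trajectories selected for low activity have fewer soft modes than equilibrium ones [6]. All of this evidence is numerical. It leaves open whether the correlation of Ref. [3] survives in large, dense systems, and whether modes that do not cause relaxation nevertheless predict it.

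In this paper we prove four results for the models of Ref. [3]. Let $q$ be the vacancy density and $\ell\sim q^{-1/(d-1)}$.

(i) At every density and time, the correlation of the highest frequency modes with persistence is the largest possible.

(ii) For small $q$, soft modes correlate with motion. We obtain the leading term for single particles over an exponentially long time window, and for small blocks at all times. It is entirely due to particles that rattle between two sites.

(iii) Once rattlers are discounted, the time at which relaxation reaches a region is independent of the modes in its interior, up to errors $e^{-c\ell}$.

(iv) Structural relaxation can be abolished, by intervention or by selection, while the vibrations change by only $e^{-c\ell}$.

Reference [3] concluded that the correlation does not identify the mechanism of relaxation. Results (iii) and (iv) show that it does not indicate when relaxation arrives, or whether it occurs at all.

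The first model, the (2)-TLG [7], lives on the triangular lattice. We label its sites by $\mathbb Z^2$, with neighbour vectors $\pm(1,0),\pm(0,1),\pm(1,-1)$. The second, the (4)-FLG [3], lives on the FCC lattice, the points of $\mathbb Z^3$ with even coordinate sum. Boxes, cubes and distances (in the maximum norm) refer to these coordinates. Each site has $z=6$ or $12$ neighbours. For neighbours $i,j$, let $V_{ij}$ consist of $j$ and the common neighbours of $i$ and $j$. It has $m=3$ or $5$ sites. Each ordered pair carries a Poisson clock of unit rate, and when it rings a particle at $i$ hops to $j$ if $V_{ij}$ is empty.

In equilibrium the occupations $n_i$ are independent, with mean $\rho=1-q$. The system is periodic with $N$ sites, and $N\to\infty$ before any other limit. The average $\langle\cdot\rangle$, standard deviation sd, covariance Cov and Pearson coefficient Corr refer to equilibrium with a particle at the origin. We write $p(t)$ for the probability, given the initial configuration, that this particle has not moved up to time $t$, and $P(t)=\langle p(t)\rangle$. Positive constants $K,c$ do not depend on $q$, $t$ or $N$, and may change from line to line. Except in (i), $q$ is small.

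The constraint has two properties that we use repeatedly.

(A) The set $V_{ij}$ is connected and determines the hop. Indeed, $j$ is its only site adjacent to all the others, and those others have centroid $(i+j)/2$.

(B) For each coordinate, $V_{ij}$ contains a site that shares this coordinate with $i$. On the triangular lattice, any three consecutive neighbours include one of each opposite pair. On the FCC lattice, for $i=0$ and $j=(1,1,0)$, the common neighbours are $(1,0,\pm1)$ and $(0,1,\pm1)$.

Influence also travels at a finite speed. A hop from $i$ reads and changes only sites within distance 1 of $i$. To reach the origin from distance $r$, a disturbance therefore needs a time-ordered chain of $k=\lfloor r/2\rfloor-1$ rings, each within distance 2 of the last. The probability of such a chain before time $t$ is at most

$$\epsilon(r,t)=(Kt)^k/k!.\tag{1}$$

This bounds the change in $p(t)$ when sites beyond distance $r$ are altered. It also bounds $1-p(t)$ when no particle within distance $r$ can hop initially. For large $r$ and $t\le cr$ it is below $e^{-cr}$.

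The (2)-TLG does relax at every $\rho<1$: almost surely, each particle can be moved by a finite sequence of hops [7]. To see why, suppose that a hexagonal ring is empty and that each side of the next ring has a vacancy away from its corners. Starting next to these vacancies, the particles on the outer sides can hop inwards one by one, and the corner particles can follow. With probability at least $q^6\prod_{k\ge1}(1-\rho^k)^6>0$ this continues for ever around a given site. By ergodicity it does so around infinitely many sites, and such a growing ring passes over the origin. Now $p(t)=e^{-tA}1$, where $-A$ is the symmetric generator of the dynamics, killed when the particle at the origin hops. The limit $p(\infty)$ is a null vector of $A$, so it is unchanged by allowed hops and vanishes when that particle is mobile. Hence $P(\infty)=0$.

At high density, relaxation is slow because almost all vacancies are confined [8,9]. Call a family of boxes *separated* if their mutual distances are at least 2. If a separated family covers all vacancies, every hop takes place inside one box: $V_{ij}$ lies in one box by (A), and then so does $i$ by (B). The family thus covers the vacancies for ever, and its boxes evolve independently.

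Given a finite set of vacancies, put a one-site box on each. Following Ref. [8], keep replacing two boxes at distance at most 1 by the smallest box containing both. We call the final boxes *cages*. By induction, every box formed lies within a member of any separated covering family, so the cages are the smallest such family. Since hops can be undone, the cages are constants of the motion when there are no other vacancies.

The *size* of a box is the number of integer points along its longest side. Sizes are subadditive under merging. Each box formed therefore holds at least as many vacancies as its size, and a cage larger than $\ell$ must be built through a box of size in $(\ell/2,\ell]$. Set

$$\ell=\big\lfloor(2e^3q)^{-1/(d-1)}\big\rfloor,\qquad L=2\big\lfloor e^{\ell/2d}\big\rfloor.\tag{2}$$

A cube of side $\ell$ holds at least $h=\lfloor\ell/2\rfloor+1$ vacancies with probability at most $(e\ell^dq/h)^h\le e^{-\ell}$. Hence, for the vacancies in any cube of radius at most $4L$,

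$$\mathrm{Prob}(\text{some cage is larger than }\ell)\le KL^de^{-\ell}\le K/L^2.\tag{3}$$

Similarly, a cage of size $s$ containing a given site lies in one of $s^d$ cubes of side $s$. For $k=m$ or $m+1$, the probability that the site lies in a cage of size at most $\ell$ with at least $k$ vacancies is at most

$$\sum_{s\le k}s^{d(k+1)}q^k+\sum_{k<s\le\ell}s^d\,(es^{d-1}q)^s\le Kq^k,\tag{4}$$

because $es^{d-1}q\le e^{-2}$ for $s\le\ell$.

For the vibrations we join neighbouring particles of unit mass by unit springs, as in Ref. [3]. With $e_{ij}$ the unit vector along a bond, the dynamical matrix $H$ is given by

$$u\cdot Hu=\sum_{\langle ij\rangle}n_in_j\,[(u_i-u_j)\cdot e_{ij}]^2 .$$

The rows of $H$ at vacant sites are zero. Since $\sum_j e_{ij}e_{ij}^{T}=(z/d)I$, setting $\lambda_*=2z/d$ gives

$$\lambda_*|u|^2-u\cdot Hu\ \ge\ Q(u)\equiv\sum_{\langle ij\rangle}[(u_i+u_j)\cdot e_{ij}]^2,\tag{5}$$

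where $Q$ runs over all lattice bonds, and equality holds for the perfect crystal. The eigenvalues $\lambda=\omega^2$ thus lie in $[0,\lambda_*]$. The crystal attains $\lambda_*$ with the displacement $(-1)^{x_1}$ normal to the layers of constant $x_1$.

The weight at site $i$ of the modes in a frequency window $F$ is $\psi_i^F=\mathrm{tr}\,F(H)_{ii}$, and we drop the index at the origin. The correlator of Ref. [3], the mode-weighted persistence minus its mean, is

$$C_F(t)=\frac{\langle\psi^Fp(t)\rangle}{\langle\psi^F\rangle}-P(t).\tag{6}$$

For soft modes we take $F=\Omega/(\Omega+\lambda)$ and write simply $\psi$. Here $\Omega>0$ is fixed but arbitrarily small, and our constants may depend on it. Up to a factor, $\psi$ is the mean square vibration amplitude in a confining potential of strength $\Omega$.

Expand $F(H)$ in powers of $(\lambda_*-H)/(\Omega+\lambda_*)$. The $k$th power at the origin depends only on sites within distance $k$. Two configurations that agree within distance $R$ therefore satisfy

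$$|\psi-\psi'|\le d\,\theta^R,\qquad\theta=\lambda_*/(\Omega+\lambda_*)<1.\tag{7}$$

Let $\psi^0$ be the value in the crystal, and $\psi^0+\Delta(V)$ the value when exactly the sites of $V$ are vacant. Removing springs increases $(\Omega+H)^{-1}$, so $\Delta(V)\ge0$.

The inequality is strict if $V$ contains a neighbour $j$ of the origin. Otherwise the crystal and the diluted network would respond identically to every point force at the origin, so no such force would stretch the spring $0j$ in the crystal. By symmetry, none would stretch any spring at the origin. Force balance would then give $F(H)_{00}=I$, which is impossible since $H_{00}\neq0$.

Summing (7) over the position of the nearest additional vacancy gives, for fixed finite $V$,

$$\langle|\psi-\psi^0|\rangle\le Kq,\qquad\langle\psi\mid V\text{ empty}\rangle=\psi^0+\Delta(V)+O(q).\tag{8}$$

Taking $V=\{j\}$ shows that $\mathrm{sd}\,\psi\ge c\sqrt q$.

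We begin with the stiff modes. **Result (i)** states that, for the window $F_\delta=\max(0,\lambda-\lambda_*+\delta)$, every $0<\rho<1$ and every $t$,

$$\lim_{\delta\to0}C_{F_\delta}(t)=1-P(t).\tag{9}$$

No window can exceed this value. In the (2)-TLG, where $P(\infty)=0$, the peak correlation $\sup_tC_{F_\delta}(t)$ therefore tends to 1 at every density. The idea, due to Lifshitz [10], is that band-edge modes live in rare favourable regions. We must show that such regions contain no mobile particle.

Consider a field $u$ on the infinite lattice for which every term of $Q$ vanishes, and which is zero on some $V_{ij}$. If $u$ is zero on $d$ neighbours of a site in independent directions, it is zero at that site. On the triangular lattice, two adjacent zeros thus spread everywhere.

On the FCC lattice take $i=0$ and $j=(1,1,0)$. The zeros spread in turn to $(0,0,0)$, $(2,0,0)$ and $(1,-1,0)$, completing an octahedron. From a zero octahedron they spread to the apexes of the tetrahedra on its faces. Each octahedron sharing an edge with it then has four zero vertices, and each of its other two vertices is adjacent to three of these. The zeros again spread everywhere, so $u\equiv0$ on both lattices.

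By linear duality, each component of $u_0$ is then a *finite* linear combination of the quantities $(u_k+u_l)\cdot e_{kl}$ and of the components of $u$ on $V_{ij}$. If it were not, some linear functional on finitely supported vectors, that is, some field, would vanish on all of these but not on that component. Consequently, for each $r$, if $u$ vanishes on some $V_{ij}$ with $|i|\le r$, then $|u_0|^2$ is bounded by a constant times the part of $Q(u)$ in a fixed finite neighbourhood of the origin.

A normalized mode with $\lambda>\lambda_*-\delta>0$ vanishes on all vacancies, and has $Q\le\delta$ by (5). Summing the last bound over sites, its total weight within distance $r$ of mobile particles is at most $K_r\delta$, with $K_r$ depending only on $r$. On every other occupied site the persistence is at least $1-\epsilon(r,t)$. Hence

$$1\ \ge\ \frac{\langle\psi^{F_\delta}p(t)\rangle}{\langle\psi^{F_\delta}\rangle}\ \ge\ 1-K_r\delta-\epsilon(r,t).$$

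The denominator is positive. Indeed, $\psi^{F_\delta}>0$ in the crystal and so, by polynomial approximation of $F_\delta$, whenever a large enough neighbourhood of the origin is full. Letting $\delta\to0$ and then $r\to\infty$ proves (9).

We turn to the soft modes. The first part of **result (ii)** is that, for $0\le t\le cL$,

$$\mathrm{Cov}\big(\psi,p(t)\big)=-q^m\Big[(1-e^{-t})\sum_j\Delta(V_{0j})+O(q)\Big].\tag{10}$$

The sum is positive, so soft modes do sit on fast particles.

To prove (10), fill all vacancies beyond distance $L$. By (1) this changes $p$ by at most $e^{-cL}$. By (3) and (4), outside an event of probability $O(q^{m+1})$, the origin lies in no cage or in a cage with at most $m$ vacancies. If some $V_{0j}$ is empty, these are the only vacancies of the cage and $p=e^{-t}$. Otherwise, by (A), at most one other particle in the cage moves, back and forth between two sites, and $p=1$. Thus

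$$1-p(t)=(1-e^{-t})\sum_j\mathbf 1[V_{0j}\text{ empty}]\tag{11}$$

with mean absolute error $O(q^{m+1})$. Equation (8) now gives (10).

To follow the correlation through structural relaxation we coarse-grain slightly, as Ref. [11] advocates. Let $R$ be the smallest integer with $\theta^R\le q^{m+1}$. Let $B$ be the cube of radius $R+2$ about the origin, so that $|B|=O(\ln^d(1/q))$, and call the cube of radius $R$ its *core*. Let $p_B(t)$ be the probability, given the initial configuration, that no occupation in $B$ changes up to time $t$, and put $P_B=\langle p_B\rangle$.

A union bound gives $1-P_B\le|B|(q+1-P)$. When $P_B=1/2$, at least a fraction of order $1/|B|$ of all particles has therefore moved, far more than the fraction $O(q^m)$ in (11). The second part of result (ii) is that, uniformly over *all* $t\ge0$,

$$\mathrm{Cov}\big(\psi,p_B(t)\big)=-q^m\Big[(1-e^{-t})\,P_B(t)\sum_{ij}\Delta(V_{ij})+O(\sqrt q)\Big].\tag{12}$$

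The sum runs over all hops with $0\notin V_{ij}$, and converges by (7). The amplitude is thus fixed by two-site rattlers at every stage, and structural relaxation only supplies the factor $P_B(t)$.

Call a hop *inner* if $\{i\}\cup V_{ij}$ meets the core. Such a hop involves only sites of $B$, so the number $\gamma$ of allowed inner hops is constant for as long as $B$ is unchanged. The other hops neither read nor alter the core. Since the clocks are independent, we have exactly

$$p_B(t)=e^{-\gamma t}\,\tilde p(t),\tag{13}$$

where $\tilde p$ is the same probability with the inner hops deleted. It does not depend on the core.

Let $\psi_R$ be the value of $\psi$ when all sites outside the core are filled. By (7), $\psi-\psi_R=O(q^{m+1})$. As $\psi_R$ and $\tilde p$ are independent,

$$\mathrm{Cov}(\psi_R,p_B)=-\big\langle(\psi_R-\langle\psi_R\rangle)\,(1-e^{-\gamma t})\,\tilde p\big\rangle .$$

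Configurations with more than $m$ vacancies in $B$ contribute $O((q|B|)^{m+1})$. In the rest, $\gamma>0$ only if the vacancies in $B$ form exactly one $V_{ij}$, and then $\gamma=1$. There are at most $z|B|$ such patterns, each of probability $q^m[1+O(q|B|)]$.

If $V_{ij}$ lies in the core, then $\psi_R-\langle\psi_R\rangle=\Delta(V_{ij})+O(q)$. The conditional mean of $\tilde p$ is $P_B+O(q|B|)$, because the only condition outside the core is that the rest of $B$ be full, and $\mathrm{Prob}(\gamma>0)\le z|B|q^m$. If $V_{ij}$ does not lie in the core, then $\psi_R-\langle\psi_R\rangle=O(q)$ by (7) and (8). Summing over patterns gives (12), with error $O(q|B|^{m+1})$ inside the bracket.

A small covariance could still mean a good prediction, since the propensity may itself fluctuate very little. The following inequality excludes this without any knowledge of those fluctuations. Let $g$ depend only on the core, with $|g-\langle g\rangle|\le M$. Suppose that on an event $G$ a bounded function $f$ coincides with a function $\tilde f$ of the sites outside the core. Then

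$$|\mathrm{Cov}(g,f)|\le2M\sqrt{\mathrm{Prob}(G^c)}\;\mathrm{sd}\,f.\tag{14}$$

For the proof, subtract constants so that $\langle g\rangle=\langle f\rangle=0$. By Cauchy–Schwarz, $G^c$ contributes at most half of the right-hand side. Let $\pi$ be the conditional probability of $G$ given the outside. Since $g$ has conditional mean zero, the conditional mean of $g\mathbf 1_G$ has modulus at most $M\min(\pi,1-\pi)\le M\sqrt{\pi(1-\pi)}$. So $G$ contributes at most $M\langle\tilde f^2\pi\rangle^{1/2}\langle1-\pi\rangle^{1/2}$. As $\langle\tilde f^2\pi\rangle=\langle f^2\mathbf 1_G\rangle\le\langle f^2\rangle$, this is at most the other half.

Apply (14) to $g=\psi_R$ and $f=p_B$, with $G=\{\gamma=0\}$, and use $\mathrm{sd}\,\psi\ge c\sqrt q$. For all $t>0$,

$$|\mathrm{Corr}(\psi,p_B(t))|\le K\,q^{(m-1)/2}\ln^{d/2}(1/q).\tag{15}$$

Soft modes thus explain a vanishing fraction of the variation in block propensity, at every time.

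We now discount the rattlers altogether. Call a particle a *rattler* if some sequence of hops can move it after all vacancies farther than $\ell$ from it have been filled. Take any $R$ with $\ell\le R\le L$. Let the core again have radius $R$, and let $B$ now have radius $R+2\ell$. The *onset time* $T$ is the first time at which a non-rattler initially in $B$ moves. Let $p_T(t)$ be the probability that $T>t$, given the initial configuration.

**Result (iii)** is that the joint law of $T$ and the entire initial configuration of the core is within total variation distance $K/L^2$ of a product law, and that for all $t>0$

$$|\mathrm{Corr}(\psi,p_T(t))|\le e^{-c\ell}.\tag{16}$$

Moreover, for $R=L$ and any window with $|F|\le1$ and Lipschitz constant $\Lambda$,

$$|\mathrm{Corr}(\psi^F,p_T(t))|\le\frac{K(1+\Lambda)}{L\;\mathrm{sd}\,\psi^F}.\tag{17}$$

Since $L$ is exponentially large, (17) allows windows whose frequency and width shrink as $q\to0$, and so covers very extended modes.

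To prove this, build cages from the vacancies within distance $R+3\ell$ of the origin. Let $G$ be the event that none is larger than $\ell$, so that $\mathrm{Prob}(G^c)\le K/L^2$ by (3). On $G$, a particle of $B$ is a rattler exactly when it lies in a cage and can be moved using the vacancies of that cage alone. This holds because its cage lies within distance $\ell$ of it and different cages do not interact. In particular, before time $T$ every site of $B$ outside the cages stays occupied.

Let $U$ be the union of the cages that meet the core. All sites within distance 2 of $U$ belong to $B$. Consider a hop, up to and including time $T$, for which $\{i\}\cup V_{ij}$ meets $U$. Its set $V_{ij}$ consists of vacancies in $B$, so it is covered by cages. By (A) and (B), the whole hop lies in a single cage, which must belong to $U$.

Each cage of $U$ therefore evolves in isolation, and only rattlers move in it. Outside $U$, the system follows the dynamics in which all hops touching $U$ are deleted. That dynamics, together with the list of rattlers outside $U$, determines $T$.

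Now fill the core. The same boxes still form a separated covering family, so the same argument applies. Neither the configuration outside $U$ nor the list of rattlers there has changed. On $G$, and with the same clocks, $T$ thus equals the onset time $\tilde T$ of the configuration with a full core. Since $\tilde T$ is independent of the core, the total variation bound follows.

Equation (14) with $f=p_T$ and $g=\psi_R$, together with (7), bounds the left side of (16) by $K(L^{-1}+\theta^R)/\sqrt q\le e^{-c\ell}$. For (17) we use Jackson's theorem [12]: a function with Lipschitz constant $\Lambda$ on $[0,\lambda_*]$ is uniformly within $K\Lambda/R$ of a polynomial of degree $R$. Filling the outside of the core therefore changes $\psi^F$ by at most $K\Lambda/R$, and (14) applies as before.

This gives an exact form to the picture of Refs. [3,9,13], in which relaxation is carried by rare clusters of vacancies. With overwhelming probability it enters a region from outside, and the soft spots of the core do not start it.

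For a single particle at times beyond the range of (10) we have a weaker statement. Equation (8) gives $|\mathrm{Cov}(\psi,p(t))|\le Kq$ for all $t$. At fixed $\Omega$, the peak correlation, which grows with density in the simulations of Ref. [3], must therefore eventually fall to zero. The symmetry of $A$ gives $\langle p(t)^2\rangle=P(2t)$, an identity with analogues in Refs. [11,13]. Hence

$$\mathrm{Corr}(\psi,p(t))^2\le\frac{Kq}{P(2t)-P(t)^2}.\tag{18}$$

This tends to zero at the relaxation time provided that the decay of $P$ remains stretched as $q\to0$, which we have not proved.

Finally, we switch relaxation off. Let the side of the system be a multiple of $L$. Fill all vacancies on the walls where some coordinate is a multiple of $L$. In each resulting cell, build the cages, and fill the whole cell if one of them is larger than $\ell$. A random lattice translation of the grid makes the new state homogeneous. By (3), the number $n$ of sites filled has mean at most $KN/L$.

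The first part of **result (iv)** is that this state is stationary, obeys detailed balance, and has no particle that ever moves farther than $\ell$ from its starting point. Yet its vibrations are those of the equilibrium liquid. Let $\mathcal N(\omega)$ be the number of modes with frequency above $\omega\ge0$, and let primes denote the new state. Then, on average,

$$\sup_\omega\frac{|\mathcal N'(\omega)-\mathcal N(\omega)|}{N}\le\frac KL,\qquad\frac1N\sum_i\big(\psi_i'^F-\psi_i^F\big)^2\le\frac{K\Lambda^2}{L}.\tag{19}$$

The correlation (10) also holds in this state, now for all $t\ge0$. For comparison, the vacancies shift the spectrum from that of the crystal by order $q$, since $\mathrm{Tr}\,H$ has mean $z\rho^2N$.

The remaining cages form a separated covering family with sizes at most $\ell$, which proves confinement. Within a cell, the new law is a mixture of the full configuration and the equilibrium law conditioned on a conserved event. This proves detailed balance and stationarity.

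Filling $n$ sites adds at most $zn$ springs, each a positive matrix of rank one and trace 2. By eigenvalue interlacing, $|\mathcal N'-\mathcal N|\le zn$. In the Hilbert–Schmidt norm, $\|H'-H\|^2\le\lambda_*\mathrm{Tr}(H'-H)\le2\lambda_*zn$. Taking matrix elements between the eigenvectors of $H'$ and $H$ shows that $\|F(H')-F(H)\|\le\Lambda\|H'-H\|$. These bounds give (19).

The derivation of (11) now holds at all times, because the cages are permanent. The origin lies in a filled cell, or on or next to a wall, with probability at most $K/L$. By (19), $\psi'$ differs from $\psi$ by at most $K/\sqrt L$ in root mean square. Both errors are far below $q^{m+1}$, so (10) follows.

One might object that this arrested state is contrived. The second part of result (iv) concerns *typical* slow samples. There are constants $K_1,K_2$ with the following property. Take any time $t$ and any $a\ge K_1q^m$, and condition equilibrium trajectories on the event $S$ that at most $aN$ particles have moved by time $t$. Then, for every $\omega$, the initial configuration satisfies

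$$\mathrm{Prob}\Big(|\mathcal N(\omega)-\overline{\mathcal N}(\omega)|>\frac{K_2N}{\sqrt L}\ \Big|\ S\Big)\le4e^{-N/L},\tag{20}$$

where $\overline{\mathcal N}$ is the unconditioned equilibrium mean.

To see this, let $E$ be the event that the construction above, on a fixed grid, fills no site. The walls and cells are independent, so (3) gives $\mathrm{Prob}(E)\ge e^{-KN/L}$. A particle can move only if its cage has at least $m$ vacancies. Given $E$, a site lies in such a cage with probability at most $Kq^m$. This follows from (4), since the condition on its own cell has probability at least $1/2$. Markov's inequality then gives $\mathrm{Prob}(S\mid E)\ge1/2$ for a suitable $K_1$, so

$$\mathrm{Prob}(S)\ge\tfrac12e^{-KN/L}.$$

On the other hand, $\mathcal N(\omega)$ is a function of $N$ independent occupations and changes by at most $z$ when one is flipped. McDiarmid's inequality [14] states that such a function deviates from its mean by more than $xN$ with probability at most $2e^{-2x^2N/z^2}$. Choosing $x=K_2/\sqrt L$ with $2K_2^2/z^2=K+1$, and dividing by $\mathrm{Prob}(S)$, proves (20).

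Samples in which only rattlers ever move thus have the same spectrum as typical ones, to exponential accuracy. This is the opposite of what is found for Lennard-Jones mixtures [6]. It also complements Ref. [5], where different spectra accompany similar dynamics. The confinement and the bounds (19) and (20) depend only on which hops are allowed. They remain true even if the soft modes are made to control the rates of those hops.

In summary, we have proved that the two models of Ref. [3] display both correlations reported there, between stiff modes and slow particles and between soft modes and fast ones. At high density, the soft mode correlation of a block is due to rattlers, and its Pearson coefficient vanishes uniformly in time. The onset of structural relaxation in a region is independent of the modes in its interior to exponential accuracy. The same spectrum, mode maps and correlation occur in a state that never relaxes.

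Some questions remain open. Apart from (9), our results are asymptotic in $q$ and say nothing quantitative about the simulated density $\rho=0.75$. For a single particle at the relaxation time we have only bounded the soft mode correlation, because the delay between the arrival of relaxation and the particle's own hop may still depend on its surroundings. We have not proved that $P(\infty)=0$ in the (4)-FLG, although none of our bounds requires it. Whether atomistic liquids admit a similar separation between vibrations and relaxation is still to be decided.

---

[1] C. Brito and M. Wyart, J. Stat. Mech. (2007) L08003.

[2] A. Widmer-Cooper, H. Perry, P. Harrowell and D. R. Reichman, Nat. Phys. **4**, 711 (2008).

[3] D. J. Ashton and J. P. Garrahan, arXiv:0808.2412.

[4] G. M. Hocky, D. Coslovich, A. Ikeda and D. R. Reichman, Phys. Rev. Lett. **113**, 157801 (2014).

[5] F. C. Mocanu, D. Khomenko, M. Paoluzzi, G. Ruocco, W. Schirmacher, G. Szamel and F. Zamponi, arXiv:2609.12665.

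[6] R. L. Jack, L. O. Hedges, J. P. Garrahan and D. Chandler, arXiv:1109.2715; C. J. Fullerton and R. L. Jack, arXiv:1302.6880.

[7] J. Jäckle and A. Krönig, J. Phys.: Condens. Matter **6**, 7633 (1994).

[8] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[9] C. Toninelli, G. Biroli and D. S. Fisher, J. Stat. Phys. **120**, 167 (2005).

[10] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[11] L. Berthier and R. L. Jack, Phys. Rev. E **76**, 041509 (2007).

[12] T. J. Rivlin, *An Introduction to the Approximation of Functions* (Dover, New York, 1981), Ch. 1.

[13] L. O. Hedges and J. P. Garrahan, J. Phys.: Condens. Matter **19**, 205124 (2007).

[14] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.
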